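\documentclass[a4paper,11pt,oneside]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\pres}[2]{\langle {#1}\ |\ {#2} \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Prishchepov groups with free abelianisation and a conjecture of Noferini and Williams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Prishchepov groups $P(r,n,k,s,q)$ whose abelianisation is free abelian. This proves the conjecture of Noferini and Williams that a Gilbert--Howie group with abelianisation $\Z^2$ is a Sieradski group, and so completes the classification of the groups of Fibonacci type that are Labelled Oriented Graph (LOG) groups. It also identifies the Prishchepov groups that abelianize to $\Z$, and proves the conjecture of Chinyere and Bainson on perfect Prishchepov groups. We classify the irreducible Prishchepov groups that are LOG groups when $|r-s|\leq 1$ or $n>60|r-s|$, and the connected LOG groups when $n>60$. For an arbitrary defining word whose representer polynomial is non-reciprocal of degree $m$, we show that the $n$-generator cyclically presented group can have free abelianisation only if $n<4m$, a bound that is optimal to within a factor of~2.
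\end{abstract}

\noindent \textbf{Keywords:} cyclically presented group, Prishchepov group, Gilbert--Howie group, Sieradski group, LOG group, root of unity, picture.

\noindent \textbf{MSC:} 20F05 (primary); 20F06, 57M05, 11R18, 15B36 (secondary).

\section{Introduction}

A \emph{Wirtinger presentation} is a finite presentation in which every relation has the form $z'=v^{-1}zv$, where $z,z'$ are generators and $v$ is a word. When each $v$ is a generator, the relations can be recorded as the labelled edges of a directed graph on the (non-empty) set of generators, and the group defined is a \emph{Labelled Oriented Graph (LOG) group} \cite{Howie}. It is a \emph{connected LOG group} if the graph is connected. By adjoining generators for the intermediate conjugates, any Wirtinger presentation can be put in this form. Link groups and free groups are examples, and the class of LOG groups is closed under free products. If the graph has $\rho$ components then the group is normally generated by $\rho$ elements and abelianizes to $\Z^\rho$.

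Given a word $w$ in $x_0,\ldots,x_{n-1}$, the \emph{cyclically presented group} $G_n(w)$ has these generators, and its relators are the $n$ words obtained from $w$ by shifting subscripts mod $n$. Our main concern is with the \emph{Prishchepov groups} \cite{Prishchepov}
\[
P(r,n,k,s,q)=\Big\langle x_0,\ldots,x_{n-1}\ \Big|\ \prod_{j=0}^{r-1} x_{i+qj}=\prod_{j=0}^{s-1} x_{i+qj+k-1}\ (0\leq i<n)\Big\rangle,
\]
where $n,r,s\geq 1$. They include the generalized Fibonacci groups $H(r,n,s)=P(r,n,r+1,s,1)$, the \emph{groups of Fibonacci type} $G_n(m,k)=P(2,n,k+1,1,m)$, the \emph{Gilbert--Howie groups} $H(n,m)=G_n(m,1)$ of \cite{GH}, and the \emph{generalized Sieradski groups} $S(r,n)=P(r,n,2,r-1,2)$ of \cite{CHK}. The groups $S(2,n)=H(n,2)$ are the \emph{Sieradski groups}.

Noferini and Williams \cite{NW} studied when such groups have free abelianisation and when they are LOG groups. They settled both questions for $H(r,n,s)$, reduced the LOG question for $G_n(m,k)$ to the Gilbert--Howie groups, and showed that $S(2,n)$ is a LOG group exactly when $6|n$. They conjectured that $H(n,m)^\ab\cong\Z^2$ forces $m=2$ \cite[Conjecture 5.3]{NW}. They verified this for $n=6b,12b,24b$ with $(b,6)=1$ and, for each $m$, for all sufficiently large $n$. They also gave necessary conditions for a Prishchepov group to abelianize to $\Z$, and left the classification as a problem \cite[Section 6]{NW}. For perfect Prishchepov groups a classification was proposed by Chinyere and Bainson \cite[Conjecture 1.3]{CB}. Sorkatti and Chinyere \cite{SC} have proved it when $(n,6)=1$ and when $n=2^a$ or $3\cdot 2^a$. In this article we resolve all three problems.

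Let $C=\pres{t}{t^n}$ and $\Lambda=\Z C=\Z[t]/(t^n-1)$, and write $\bar h(t)=h(t^{-1})$ for $h\in\Lambda$. The \emph{representer polynomial} of $G_n(w)$ is the polynomial $f$ in which the coefficient of $t^i$ is the exponent sum of $x_i$ in $w$. Then
\[ G_n(w)^\ab\cong\Lambda/f\Lambda, \]
and the torsion-free rank $\rho$ of this group is the number of zeros of $f$ in the group $\mu_n$ of $n$th roots of unity. We write $\zeta_d$ for a primitive $d$th root of unity, $\Phi_d$ for its minimal polynomial, and $a_p$ for the largest power of a prime $p$ that divides a non-zero integer $a$.

In Section \ref{sec:general} we show that freeness of $\Lambda/f\Lambda$ imposes a symmetry on $f$. Extending a theorem of Odoni \cite{Odoni} and Cremona \cite{Cremona}, and using Baker's theorem, \cite[Corollary 2.7]{NW} shows that if $f$ has a non-zero root that is not a root of unity then $\Lambda/f\Lambda$ is free abelian for only finitely many $n$. For non-reciprocal $f$, Theorem \ref{thm:bound} sharpens this to $n<4\deg f$, and to the best possible bound $n<2\deg f$ when $\rho\leq 1$. In Section \ref{sec:free} we prove our main result, Theorem \ref{thm:main}, which lists all Prishchepov groups with free abelianisation. Corollaries \ref{cor:sigma1} and \ref{cor:Z} extract the perfect groups and those that abelianize to $\Z$.

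In Section \ref{sec:fib} we classify the groups of Fibonacci type that are LOG groups (Theorem \ref{thm:fib}) and deduce the conjecture of Noferini and Williams (Corollary \ref{cor:conj}). For general Prishchepov groups a free abelianisation of positive rank does not guarantee a LOG presentation. In Section \ref{sec:LOG} we decide which irreducible Prishchepov groups have one, provided that $|r-s|\leq 1$ or $n>30(n,q)|r-s|$ (Theorem \ref{thm:LOG} and Corollary \ref{cor:sier}). Corollary \ref{cor:connected} lists the connected LOG groups with $n>60$. The LOG classification for the remaining parameters is left open.

\section{Groups $G_n(w)$ with free abelianisation: a linear bound for $n$}\label{sec:general}

A polynomial $f$ of degree $m$ with $f(0)\neq 0$ is \emph{non-reciprocal} if $f^*(t)=t^mf(t^{-1})$ is different from $\pm f(t)$. Dividing $f$ by a power of $t$ does not change $\Lambda/f\Lambda$, so the condition $f(0)\neq 0$ is harmless.

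\begin{theorem}\label{thm:bound}
Let $f\in\Z[t]$ be non-reciprocal of degree $m$, with $f(0)\neq 0$. If $\Lambda/f\Lambda\cong\Z^\rho$ then $n<4m$. If, in addition, $\rho\leq 1$ then $n<2m$.
\end{theorem}

The proof uses two lemmas, which are also the basis of Section \ref{sec:free}. The first extends an observation that Odoni used for perfect groups \cite[proof of Lemma 3.1]{Odoni}.

\begin{lemma}\label{lem:psi}
If $\Lambda/f\Lambda$ is free abelian then $\bar f=\psi f$ for some $\psi\in\Lambda$, and $\psi(\zeta)$ is a root of unity for each $\zeta\in\mu_n$ with $f(\zeta)\neq 0$.
\end{lemma}

\begin{proof}
The ring $\Lambda\otimes\Q$ is a product of cyclotomic fields, and $f,\bar f$ vanish in the same factors. Hence a non-zero integer multiple of $\bar f$ lies in $f\Lambda$, and so $\bar f\in f\Lambda$. If $f(\zeta)\neq 0$ then $\psi(\zeta)=\overline{f(\zeta)}/f(\zeta)$ is an algebraic integer whose conjugates all have modulus 1. By Kronecker's theorem it is a root of unity.
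\end{proof}

When $Y$ consists of all divisors of $n$, the second lemma is Higman's theorem \cite{Higman} that the torsion units of $\Z C$ are trivial.

\begin{lemma}\label{lem:higman}
Let $Y$ be a set of divisors of $n$ and let $\psi\in\Lambda$ be such that $\psi(\zeta_d)$ is a root of unity for all $d\in Y$. Suppose that either
\begin{itemize}
\item[(a)] for some prime $p$, the ratio of any two elements of $Y$ is a power of $p$; or
\item[(b)] $pd\in Y$ whenever $d\in Y$, $p$ is an odd prime, and $pd|n$.
\end{itemize}
Then there exist $\epsilon=\pm1$ and $j\in\Z$ such that $\psi(\zeta_d)=\epsilon\zeta_d^j$ for all $d\in Y$.
\end{lemma}

\begin{proof}
We use two facts. First, for $i\geq 1$ the polynomial $\Phi_{dp^i}$ is congruent mod $p$ to a positive power of $\Phi_d$, so $p$ divides $\Phi_{dp^i}(\zeta_d)$. Second, taking norms shows that a root of unity congruent to 1 modulo an integer $c\geq2$ equals 1, or else equals $-1$ and $c=2$.

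(a) Let $Y=\{d_1>d_2>\cdots\}$. The roots of unity in $\Q(\zeta_{d_1})$ have the form $\pm\zeta_{d_1}^j$, so we may assume $\psi(\zeta_{d_1})=1$. Then $\Phi_{d_1}$ divides $\psi-1$, so $\psi(\zeta_{d_i})\equiv1\bmod p$ for all $i$. This suffices if $p$ is odd. If $p=2$ then $\psi(\zeta_{d_2})=\pm1$. The monomial $-t^{d_1/2}$ takes the values $1,-1$ at $\zeta_{d_1},\zeta_{d_2}$, so we may also assume $\psi(\zeta_{d_2})=1$. Now $\Phi_{d_1}\Phi_{d_2}$ divides $\psi-1$, so for $i\geq3$ we have $\psi(\zeta_{d_i})\equiv1\bmod4$, and hence $\psi(\zeta_{d_i})=1$.

(b) By (a) we may assume $\psi(\zeta_d)=1$ for those $d\in Y$ for which $n/d$ is a power of 2. Every element of $Y$ is reached from one of these by successively dividing by odd primes, without leaving $Y$. By the two facts, each such step preserves the value 1.
\end{proof}

The first part of the next proof compares a rational function with its rotations, in the spirit of Beukers and Smyth \cite{BS}.

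\begin{proof}[Proof of Theorem \ref{thm:bound}]
The rational function $R=f^*/f$ is non-constant and has no zero or pole at $0$ or $\infty$. Its degree $\delta$ is at most $m-\rho$, since the zeros of $f$ in $\mu_n$ are zeros of $f^*$. Let $\omega(z)$ be the order of $R$ at $z\in\C\setminus\{0\}$. If $\omega$ is invariant under multiplication by $\mu_n$ then $n\leq\delta\leq m$. Otherwise there is some $\eta\in\mu_n$, of order a power of a prime $p$, under which $\omega$ is not invariant. A function on a finite cycle whose second differences vanish is constant, so
\[ H(t)=\frac{R(\eta t)R(\eta^{-1}t)}{R(t)^2} \]
is non-constant. It has degree at most $4\delta$, and $H(0)=1$.

By Lemmas \ref{lem:psi} and \ref{lem:higman}(a), on each coset of $\mu_{n_p}$ in $\mu_n$ the function $R$ agrees with a monomial $\pm t^j$ at all points where $f\neq0$. Hence $H(\zeta)=1$ whenever $\zeta\in\mu_n$ and $f$ is non-zero at $\zeta,\eta\zeta,\eta^{-1}\zeta$. Thus $n-3\rho+1\leq4\delta\leq4m-4\rho$, so $n<4m$.

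Now suppose $\rho\leq1$ and $n\geq2m$. The only possible zeros of $f$ in $\mu_n$ are $\pm1$, so Lemma \ref{lem:higman}(b) gives $f^*=\pm t^jf$ in $\Lambda$. If $f=a+bt^m$ and $n=2m$ then $\Lambda/f\Lambda$ has order $|a^2-b^2|^m>1$, a contradiction. In all other cases the gap from $m$ to $n$ is the unique longest gap between cyclically consecutive exponents, both for $f$ and for $f^*$. Hence $t^j=1$ and $f^*=\pm f$, again a contradiction.
\end{proof}

If $f=1+t-t^m$, where $m\geq3$ and $n=2m-1$ is not divisible by 3, then $\Lambda/f\Lambda=0$ (see \cite{Odoni} or Corollary \ref{cor:sigma1}). So the second bound is attained, and the constant 4 in the first cannot be reduced below 2.

\section{Prishchepov groups with free abelianisation}\label{sec:free}

Write $P=P(r,n,k,s,q)$ and $l=k-1$. Only the residues of $l,q$ mod $n$ matter, and we take them to be positive. If $\delta=(n,l,q)$ then $P$ is the free product of $\delta$ copies of the group obtained by dividing $n,l,q$ by $\delta$. It therefore suffices to treat the \emph{irreducible} case $(n,l,q)=1$. Put
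\[ e=(n,q),\qquad \sigma=|r-s|,\qquad \beta=(n,l-qr). \]
Following \cite{McDermott,CB}, we say that $P$ has \emph{type $\fZ$} if $2l\equiv q(r-s)\bmod n$, and \emph{type $\fZ'$} if $q(r+s)\equiv0\bmod n$.

\begin{theorem}\label{thm:main}
Let $(n,l,q)=1$. Then $P^\ab$ is free abelian if and only if one of the following holds, in which case its rank $\rho$ is as stated.
\begin{itemize}
\item[(a)] $r=s$; either $e=1$ or $re|n$; and either $(n,l,r)=1$ or $n|\lcm(l,re)$. Here $\rho=(n,l)+(n,re)-e-(n,l,r)+1$.
\item[(b)] $r\neq s$, $e=1$, $\sigma|n$, and $n$ divides one of $r,\ s,\ l,\ l-q(r-s)$. Here $\rho=\sigma-1$.
\item[(c)] $e=1$, $\sigma=n$, and $n|\lcm(l,r)$. Here $\rho=(n,l)+(n,r)-(n,l,r)-1$.
\item[(d)] $r\neq s$, $e=1$, $\sigma|n$, $P$ has type $\fZ$ (put $\alpha=(n,l)$) or type $\fZ'$ (put $\alpha=(n,r)$), and one of the following holds:
\begin{itemize}
\item[(i)] $\alpha_2\leq\beta_2<n_2$; here $\rho=\alpha+\beta-1$;
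\item[(ii)] $\alpha_2=\beta_2=n_2$ and $\beta|\alpha$; here $\rho=\alpha-1$;
\item[(iii)] $\beta_2<\alpha_2=n_2$ and $\lcm(\alpha,\beta)=n$; here $\rho=\alpha+\beta-(\alpha,\beta)-1$.
\end{itemize}
\item[(e)] $e=2$, $P$ has type $\fZ$, $\sigma$ is odd, $\sigma|n$, and $(r+s)|n$. Here $\rho=\sigma+r+s-2$.
\item[(f)] $e=2$, $n=2(r+s)$, $\sigma=(r,s)$, and $\lcm(2\sigma,\beta)=n$. Here $\rho=2\sigma+\beta-(\sigma,\beta)-2$.
\end{itemize}
Moreover, if $r\neq s$, $P$ has type $\fZ$, and $P^\ab$ is free abelian, then either (d) holds with $\alpha=(n,l)$, or (e) holds.
\end{theorem}

We detect torsion by counting roots modulo $p$, as in \cite{JO}. For each prime $p$ fix a prime ideal $\mathfrak p$ of $\Z[\zeta_n]$ above $p$. Consider a pair $(p,\xi)$, where $\xi\in\mu_n$ has order prime to $p$. For $h\in\Z[t]$ let
\[ Z(h)=\{\eta\in\mu_{n_p}\ |\ h(\xi\eta)=0\}, \]
and let $m(h)$ be the smaller of $n_p$ and the multiplicity of $\xi$ as a root of $h$ modulo $\mathfrak p$. Both depend only on the image of $h$ in $\Lambda$, and
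\begin{equation}\label{eq:product}
Z(h_1h_2)=Z(h_1)\cup Z(h_2),\qquad m(h_1h_2)=\min\{n_p,\ m(h_1)+m(h_2)\}.
\end{equation}
We call $h$ \emph{balanced} at $(p,\xi)$ if $|Z(h)|=m(h)$.

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[(a)] $\Lambda/h\Lambda$ is free abelian if and only if $h$ is balanced at every pair.
\item[(b)] If $\xi=\pm1$ and $h(\xi)\neq0$ then $h$ is balanced at $(p,\xi)$ if and only if $h(\xi)_p=p^\kappa$, where $\kappa$ is the number of $i\geq1$ with $\zeta_{p^i}\in Z(h)$.
\item[(c)] Let $a,b\in\Z$, $\alpha=(n,a)$, $\gamma=(n,b)$, $\epsilon=\pm1$. Then $1-t^a$ is balanced at every pair. The product $(1-t^a)(1-\epsilon t^b)$ fails to be balanced at $(p,\xi)$ in exactly the following cases:
\begin{itemize}
\item[(1)] $(p,\epsilon)\neq(2,-1)$, $\xi^a=1$, $\xi^b=\epsilon$, and $\max\{\alpha_p,\gamma_p\}<n_p$;
\item[(2)] $(p,\epsilon)=(2,-1)$, $\xi^a\neq1$, $\xi^b=1$, and $\gamma_2=n_2$;
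\item[(3)] $(p,\epsilon)=(2,-1)$, $\xi^a=\xi^b=1$, and neither $\alpha_2=n_2$ nor $\alpha_2\leq\gamma_2<n_2$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
(a) The monic greatest common divisor of $h$ and $t^n-1$ divides both in $\Z[t]$, and modulo $\mathfrak p$ it has $\xi$ as a root of multiplicity $|Z(h)|$. So $|Z(h)|\leq m(h)$. Summing over $\xi$, the left side gives the rank of $M=\Lambda/h\Lambda$ and the right side gives the dimension of $M/pM$. These agree exactly when $M$ has no $p$-torsion.

(b) Write $h(\xi t)=z_0(t)h_0(t)$, where $z_0$ is the product of the $\kappa$ polynomials $\Phi_{p^i}$ in question. Then $z_0(1)=p^\kappa$ and $z_0\equiv(t-1)^{|Z(h)|}\bmod p$. Since $|Z(h)|<n_p$, we see that $h$ is balanced if and only if $p\nmid h_0(1)$.

(c) Let $h=1-\epsilon t^b$. If $\xi^b\not\equiv\epsilon\bmod\mathfrak p$ then $m(h)=0$ and $Z(h)$ is empty. Otherwise $m(h)=\gamma_p$, and $Z(h)=\mu_{\gamma_p}$ unless $(p,\epsilon)=(2,-1)$. In that case $Z(h)=\mu_{2\gamma_2}\setminus\mu_{\gamma_2}$ if $\gamma_2<n_2$, and $Z(h)$ is empty if $\gamma_2=n_2$. Now apply (\ref{eq:product}).
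\end{proof}

Multiplying subscripts by a unit mod $n$ changes neither the group nor the conditions of Theorem \ref{thm:main}, so in the proofs we assume $q=e$. Put $x=t^e$ and $y=t^l$. The representer polynomial of $P$ is $f=\sum_{i<r}x^i-y\sum_{i<s}x^i$, and we set
\[ Q=(1-x)f=(1+yx^s)-(x^r+y). \]
If $\xi^e\neq1$ then $f$ is balanced at $(p,\xi)$ if and only if $Q$ is. The next lemma shows that, in the cases of interest, $Q$ is a product of at most two binomials.

\begin{lemma}\label{lem:shape}
Suppose $(n,l,q)=1$, $r\neq s$, and $P^\ab$ is free abelian. Then $\sigma|n$, $e\leq2$, and one of the following holds in $C$:
\begin{itemize}
\item[(A)] one of $x^r,\ x^s,\ y,\ yx^{s-r}$ equals $1$;
\item[(M)] $x^{r-s}=1$;
\item[($\fZ$)] $y^2=x^{r-s}$;
\item[($\fZ'$)] $x^{r+s}=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $f(1)=r-s$, Lemma \ref{lem:local}(b) gives $\sigma|n$. On $\mu_e$ we have $f=r-sy\neq0$. So Lemma \ref{lem:psi} and Lemma \ref{lem:higman}(b), with $e$ in place of $n$, give $r-sy^{-1}=\pm t^j(r-sy)$ in $\Z[t]/(t^e-1)$, where $y$ has order $e$. As $r\neq s$, comparing coefficients shows that $y=y^{-1}$ in this ring. Hence $e\leq2$.

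If four complex numbers of modulus 1 sum to zero then they cancel in pairs. Hence if $\zeta\in\mu_n$ is a zero of $Q$, so is every odd power of $\zeta$. Thus Lemma \ref{lem:higman}(b) applies to the set $Y$ of divisors $d$ of $n$ with $Q(\zeta_d)\neq0$. Since $\bar Q=-x^{-1}\psi Q$, and $Q,\bar Q$ both vanish at $\zeta_d$ for the other divisors $d$, we obtain
\[ Q=\epsilon g\bar Q\quad\text{in }\Lambda,\qquad\text{for some }\epsilon=\pm1,\ g\in C. \]
Assume that (A) fails. Then the multisets $\{1,yx^s\}$ and $\{x^r,y\}$ are disjoint. If $\epsilon=-1$ they are interchanged by the map $v\mapsto gv^{-1}$. So $g=x^r=y^2x^s$ or $g=y=yx^{r+s}$, giving ($\fZ$) or ($\fZ'$).

If $\epsilon=1$ then each multiset is invariant under this map, so it either has product $g$ or consists of the two distinct square roots of $g$. If both have product $g$ then (M) holds. Being disjoint, they cannot both consist of the square roots. In the two remaining cases $y=x^s$ or $y=x^{-r}$, and $\tau=x^{r-s}$ has order 2. Then $x$ generates $C$, so $x=t$, $\sigma=n/2$, and
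\[ Q=\pm t^j(t^a+t^{-a}-1-\tau)\qquad\text{for some $j$ and some }a\in\{r,s\}. \]
A zero $\zeta\in\mu_n$ of $Q$ satisfies $\zeta^a=1$ if $\zeta^{n/2}=1$, and $\zeta^{2a}=-1$ otherwise. Apply Lemma \ref{lem:local}(b) at $(p,1)$. If $p|n$ is odd then $\zeta_{n_p}$ is a zero, so $n_p|a$. If $n_2\geq4$ then $\zeta_{n_2}$ or $\zeta_{n_2/2}$ is a zero, so $n_2|4a$. Hence $t^{4a}=1$. Now $t^r=\tau t^s$ and $t^r,t^s\neq1$, so $t^r,t^s$ are the two elements of order 4, and ($\fZ'$) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each case we determine when $f$ is balanced at every pair. The value of $\rho$ is then found by counting the zeros in $\mu_n$ of the given factorization. When $r\neq s$ these are the zeros of $Q$ outside $\mu_e$.

\medskip
\noindent\textbf{Case 1: $r=s$.} Here $f=(1-t^l)h$, where $h=(1-t^{re})/(1-t^e)$. Put $j=(n,l,r)$, which is coprime to $e$.

If $\xi^e\neq1$ then, by Lemma \ref{lem:local}(c), $f$ is unbalanced exactly when $\xi^l=\xi^{re}=1$ and $n_p\nmid\lcm(l,re)$. Such a $\xi$ is a non-trivial $j$th root of unity, and one exists if and only if $j$ has a prime factor other than $p$.

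If $\xi^e=1$ then $m(h)=\min\{n_p,(re)_p-e_p\}$ and $Z(h)=\mu_{(n,re)_p}\setminus\mu_{e_p}$. If $(re)_p>n_p$ then $r_p>1$, so $m(h)=n_p$. There are three possibilities.
\begin{itemize}
\item $\xi\neq1$. Such a $\xi$ exists if and only if $e$ has a prime factor other than $p$. Then $\xi^l\neq1$, and $f$ is balanced if and only if $(re)_p\leq n_p$.
\item $\xi=1$ and $p|e$. Then $p\nmid l$ and $|Z(f)|=|Z(h)|+1<n_p$. Again $f$ is balanced if and only if $(re)_p\leq n_p$.
\item $\xi=1$ and $p\nmid e$. Then $m(f)=\min\{n_p,(n,l)_p+r_p-1\}$ and $|Z(f)|=\max\{(n,l)_p,(n,r)_p\}$. These are equal if $p\nmid j$. If $p|j$ they are equal if and only if $n_p|\lcm(l,re)$.
\end{itemize}
So if $e>1$ we require $(re)_p\leq n_p$ for every $p$, if $j>1$ we require $n_p|\lcm(l,re)$ for every $p$, and nothing else is required. This is (a).

\medskip
\noindent\textbf{Case 2: $r\neq s$, $e=1$.} By Lemma \ref{lem:shape} we may assume that $\sigma|n$ and that one of its four conditions holds. We use Lemma \ref{lem:local}(b) when $\xi=1$ and Lemma \ref{lem:local}(c) otherwise.

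If (A) holds then $Q=\pm t^j(1-t^\sigma)$, so $f$ is balanced everywhere. This is (b).

If (M) holds then $\sigma=n$ and $Q=(1-t^r)(1-t^l)$. Balance at all pairs $(p,1)$ is equivalent to $n|\lcm(l,r)$, and this implies balance elsewhere. This is (c).

If ($\fZ$) or ($\fZ'$) holds then $Q=(1-t^a)(1+t^b)$, where $a=l$, $b=r-l$ or $a=r$, $b=l-r$, respectively. So $(n,a)=\alpha$ and $(n,b)=\beta$. Since $2a\equiv r-s\bmod n$ we have
\begin{equation}\label{eq:sigma}
\sigma=(n,2\alpha).
\end{equation}
At $(p,1)$ with $p$ odd we have $p^\kappa=\alpha_p=\sigma_p$, so $f$ is balanced. At $(2,1)$ we have $2^\kappa=2\alpha_2$ if $\alpha_2\leq\beta_2<n_2$, and $2^\kappa=\alpha_2$ otherwise. So $f$ is balanced there if and only if $\alpha_2\leq\beta_2<n_2$ or $\alpha_2=n_2$. Assume this. Then failure (3) of Lemma \ref{lem:local}(c) does not occur. Failure (2) occurs for some $\xi$ if and only if $\beta_2=n_2$ and $\beta\nmid\alpha$. For odd $p$, there is a $\xi$ with $\xi^a=1$, $\xi^b=-1$ if and only if $\beta_2<\alpha_2$. So failure (1) occurs for some pair if and only if $\beta_2<\alpha_2$ and $\lcm(\alpha,\beta)\neq n$. This gives (d).

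\medskip
\noindent\textbf{Case 3: $r\neq s$, $e=2$.} Here $l$ is odd, $f(1)=r-s$, and $f(-1)=r+s$. If $P^\ab$ is free abelian then, since $f(-1)\neq0$, Lemma \ref{lem:local}(b) shows that $\sigma$ divides $n/2$. Applying the automorphism $t\mapsto-t$ of $\Lambda$ shows likewise that $r+s$ divides $n/2$. Both divisibilities also follow from (e) and from (f), so we assume them. As $x$ has order $n/2\geq r+s$ and $y\notin\langle x\rangle$, neither (A) nor (M) holds.

If ($\fZ$) holds then $Q=(1-t^l)(1+t^{2r-l})$. Both exponents are odd, so $Q$ is balanced everywhere. Modulo $n/2$ they are $r-s$ and $r+s$, so $(n,l)=\sigma$ and $\beta=r+s$. In particular $\sigma$ is odd, and Lemma \ref{lem:local}(b) shows that $f$ is balanced at the pairs $(p,\pm1)$. This is (e).

If ($\fZ'$) holds then $n=2(r+s)$ and $Q=(1-t^{2r})(1+t^{l-2r})$, where $(n,2r)=2(r,s)$ and $\beta$ is odd. At each pair $(p,1)$ we have $p^\kappa=(r,s)_p$, so balance at these pairs means $\sigma=(r,s)$. Then $(r+s)/\sigma$ is odd, so $(2\sigma)_2=n_2$. Balance at $(p,-1)$, for odd $p$, means $\max\{\sigma_p,\beta_p\}=n_p$. So we require $\lcm(2\sigma,\beta)=n$, and by Lemma \ref{lem:local}(c) this implies balance elsewhere. This is (f).

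The final statement of the theorem follows from the treatment of ($\fZ$) in Cases 2 and 3.
\end{proof}

If $P$ is perfect then $\sigma=|f(1)|=1$. Part (a) of the next corollary therefore lists all irreducible perfect Prishchepov groups, and it proves \cite[Conjecture 1.3]{CB}. For groups already known to have type $\fZ$ or $\fZ'$ the criterion in (a) is \cite[Theorem C]{CB}.

\begin{corollary}\label{cor:sigma1}
Let $(n,l,q)=1$ and $|r-s|=1$.
\begin{itemize}
\item[(a)] $P$ is perfect if and only if $e=1$ and either $n$ divides one of $r,\ s,\ l,\ l-q(r-s)$, or $P$ has type $\fZ$ or $\fZ'$ and $\beta=1$.
\item[(b)] $P^\ab$ is free abelian of positive rank if and only if $e=2$, $P$ has type $\fZ$, and $(r+s)|n$. In this case $\rho=r+s-1$.
\end{itemize}
\end{corollary}

\begin{proof}
Put $\sigma=1$ in Theorem \ref{thm:main}. In (c) we get $n=1$. In (d), equation (\ref{eq:sigma}) shows that $n$ is odd and $\alpha=1$, so only (ii) can occur, with $\beta=1$ and $\rho=0$. In (f), $n$ divides $2(l-qr)$ and $q(r+s)$, so $P$ has type $\fZ$ and (e) holds.
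\end{proof}

\begin{corollary}\label{cor:Z}
$P(r,n,k,s,q)^\ab\cong\Z$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $r=s$, $(n,l)=1$, and either $r=1$ or $(n,qr)=1$;
\item[(b)] $|r-s|=2$, $n$ is even, $(n,q)=1$, and either $n$ divides one of $r,\ s,\ l,\ l-q(r-s)$, or $P$ has type $\fZ$ and $(n,l)=\beta$, or $P$ has type $\fZ'$ and $(n,r)=\beta$.
\end{itemize}
\end{corollary}

\begin{proof}
Both sides imply $(n,l,q)=1$, so we put $\rho=1$ in Theorem \ref{thm:main}. In (a) this means $(n,l)=1$ and $(n,re)=e$. In (b) it means $\sigma=2$. In (c) and (d)(iii) it forces $n=2$ and implies (b). In (d)(i) it means $\alpha=\beta=1$, and in (d)(ii) it means $\alpha=\beta=2=n_2$. By (\ref{eq:sigma}), these last two cases together amount to $\sigma=2$ and $\alpha=\beta$. In (e) and (f) we have $\rho\geq2$.
\end{proof}

For instance, the group $P(4,10,3,2,7)$ singled out in \cite[Section 6]{NW} has type $\fZ$ with $(n,l)=\beta=2$.

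\section{Groups of Fibonacci type as LOG groups}\label{sec:fib}

\begin{theorem}\label{thm:fib}
Let $n\geq1$ and $0\leq m,k<n$. The following are equivalent:
\begin{itemize}
\item[(a)] $G_n(m,k)$ is a LOG group;
\item[(b)] $G_n(m,k)^\ab$ is free abelian of positive rank;
\item[(c)] $m\equiv2k\bmod n$ and $6$ divides $n/(n,k)$.
\end{itemize}
When they hold, $G_n(m,k)$ is the free product of $(n,k)$ copies of $S(2,n/(n,k))$.
\end{theorem}

\begin{proof}
That (a) implies (b) is clear. Conditions (b) and (c) are unaffected by dividing $n,m,k$ by $(n,m,k)$. When $(n,m,k)=1$ they are equivalent by Corollary \ref{cor:sigma1}(b) with $r=2$, $s=1$, $q=m$, $l=k$. If (c) holds then $(n,m,k)=(n,k)$, and multiplying subscripts by a unit identifies each of the $(n,k)$ free factors with $S(2,n/(n,k))$. This is a LOG group by \cite[Theorem 5.1]{NW} (or by Corollary \ref{cor:sier} below), so (a) holds.
\end{proof}

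Taking $k=1$ proves \cite[Conjecture 5.3]{NW}:

\begin{corollary}\label{cor:conj}
Let $2\leq m<n$. Then $H(n,m)$ is a LOG group if and only if $H(n,m)^\ab\cong\Z^2$, if and only if $m=2$ and $6|n$.
\end{corollary}

\section{Prishchepov groups as LOG groups}\label{sec:LOG}

\begin{theorem}\label{thm:LOG}
Let $(n,l,q)=1$ and suppose that $P^\ab$ is free abelian of positive rank. Then $P$ is a LOG group if one of the following holds:
\begin{itemize}
\item[(a)] $r=s$;
\item[(b)] $l\equiv0$ or $l\equiv q(r-s)\bmod n$;
\item[(c)] $P$ has type $\fZ$, $(n,l,r)=1$, and $n/\beta$ is even.
\end{itemize}
Conversely, if $P$ is a LOG group and $n>30e|r-s|$ then one of (a), (b), (c) holds.
\end{theorem}

Since $e\leq2$ when $r\neq s$, the converse applies whenever $n>60|r-s|$.

We work in the split extension of $P$ by the shift (see \cite[Lemma 1]{BW}). Substituting $x_i=t^i(ut^{-q})t^{-i}$ shows that $P$ is the kernel of the map $u\mapsto x$, $t\mapsto t$ from
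\[ E=\pres{u,t}{t^n,\ abcd}\qquad (a=u^r,\ \ b=t^{l-q(r-s)},\ \ c=u^{-s},\ \ d=t^{-l}) \]
onto $C$. Type $\fZ$ means $b=d$, and $r=s$ implies $b=d^{-1}$. In these two cases put $\alpha=(n,l)$ and $E_0=\pres{u,d}{d^{n/\alpha},\ abcd}$. Then $E=E_0*_{\langle d\rangle}C$, and $E_0$ maps onto $C$ by irreducibility. So Bass--Serre theory gives
\begin{equation}\label{eq:split}
P\cong K*F_{\alpha-1},\qquad K=\ker(E_0\to C),
\end{equation}
where $F_{\alpha-1}$ is free of rank $\alpha-1$. In type $\fZ$, setting $v=u^{-s}d$ gives
\begin{equation}\label{eq:E0}
E_0=\pres{u,v}{u^{r+s}v^2,\ (u^sv)^{n/\alpha}}.
\end{equation}
Here $h=u^{r+s}=v^{-2}$ is central, and the image of $v$ generates the subgroup of index $\beta$ in $C$.

\begin{lemma}\label{lem:suff}
Under the hypotheses of Theorem \ref{thm:LOG}, each of (a), (b), (c) implies that $P$ is a LOG group.
\end{lemma}

\begin{proof}
(a) Here $E_0=\langle u\rangle*_{\langle u^r\rangle}(\langle u^r\rangle\times\langle d\rangle)$. So $K$ is the fundamental group of a finite graph of infinite cyclic groups, with $e$ vertices of the first kind and $(n,l,r)$ of the second. Every edge group is the central subgroup $L=K\cap\langle u^r\rangle$. By Theorem \ref{thm:main}(a), if $e>1$ then $K\cap\langle u\rangle=\langle u^{n/e}\rangle=L$. Similarly, if $(n,l,r)>1$ then $\langle x^r\rangle\cap\langle d\rangle=1$ in $C$, so the vertex groups of the second kind equal $L$. Thus at most two vertex groups differ from $L$, and for some $m\geq0$, $\nu_1,\nu_2\geq1$,
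\[ K=\pres{g_1,g_2,z_1,\ldots,z_m}{g_1^{\nu_1}=g_2^{\nu_2},\ z_i=g_1^{-\nu_1}z_ig_1^{\nu_1}\ (1\leq i\leq m)}. \]
As $K^\ab$ is free abelian, $(\nu_1,\nu_2)=1$. So $g_1,g_2$ and the first relation define a torus knot group or $\Z$, which has a Wirtinger presentation. The other relations are of Wirtinger form, so $P$ is a LOG group by (\ref{eq:split}).

(b) We may assume $r\neq s$. Then $e=1$ and $\sigma|n$. With $q=1$ the relations reduce to $x_ix_{i+1}\cdots x_{i+\sigma-1}=1$. They imply $x_{i+\sigma}=x_i$, and $P$ is free of rank $\sigma-1$.

(c) We may assume $r\neq s$. Let $E_1=\langle u\rangle*_{\langle h\rangle}\langle v\rangle$ be defined by the first relator of (\ref{eq:E0}), and let $K_1=\ker(E_1\to C)$. Since $n/\beta$ is even, the induced graph of groups for $K_1$ has $e$ vertices of kind $u$, $\beta$ vertices of kind $v$, and $2\beta$ edges. The edge groups and the vertex groups of kind $v$ all equal the central subgroup $L=K_1\cap\langle h\rangle$. If $e=2$ then so do those of kind $u$, since $r+s$ divides $n/2$. Hence
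\begin{equation}\label{eq:K1}
K_1=\pres{g,z_1,\ldots,z_m}{z_i=g^{-\nu}z_ig^\nu\ (1\leq i\leq m)},\qquad L=\langle g^\nu\rangle.
\end{equation}

Now $K$ is the quotient of $K_1$ by the $E_1$-conjugates of $W_1=d^{n/\alpha}$. This element commutes with $d$ and $h$, and $K_1\langle d,h\rangle$ has index $(\alpha,2\beta)$ in $E_1$, where $(\alpha,\beta)=(n,l,r)=1$. So $K$ is obtained from (\ref{eq:K1}) by adjoining the relator $W_1$ if $\alpha$ is odd, and by adjoining $W_1$ and one $E_1$-conjugate $W_2$ if $\alpha$ is even. The sum of the classes of the adjoined relators in $K_1^\ab\cong\Z^{m+1}$ is $E_1$-invariant. It is non-zero because $d$ has infinite order in $E_1^\ab$. The invariants of $K_1^\ab\otimes\Q$ form a space isomorphic to $E_1^\ab\otimes\Q\cong\Q$, which contains the class of the central element $g^\nu$. Hence this sum is a non-zero multiple $\lambda$ of the class of $g$.

Suppose $\alpha$ is even. Then $e=1$ and $\beta$ is odd, so Theorem \ref{thm:main}(d)(iii) holds and $n=\alpha\beta$. The graph consists of $\beta$ circuits of length 2 through the vertex of kind $u$, and $d$ permutes them cyclically. So $W_1=(u^sv)^\beta$ traverses each circuit once, and contains $z_m$ exactly once. Using it to eliminate $z_m$ makes the last relation of (\ref{eq:K1}) redundant, and leaves the single extra relator $W_2$.

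In either case, then, $K$ is given by a presentation of the form (\ref{eq:K1}) together with one relator $W$, in which each $z_i$ has exponent sum 0 and $g$ has exponent sum $\lambda$. As $K^\ab$ is free abelian, $\lambda=\pm1$. So $W=1$ can be written as $g=V$, where $V$ is a word in the conjugates $z_{i,j}=g^{-j}z_ig^j$ with $|j|\leq J$, say. Adjoin these as generators, with the relations $z_{i,j+1}=g^{-1}z_{i,j}g$ ($-J\leq j<J$), and eliminate $g$. The result is a Wirtinger presentation, so $P$ is a LOG group by (\ref{eq:split}).
\end{proof}

For the converse we use a known property of LOG groups (compare \cite{Simon,Kuzmin}): \emph{the second homology of a LOG group is generated by images of tori.} Indeed, the second homology of the presentation complex is the cycle space of the graph. A cycle based at a generator $z$ gives a relation $v^{-1}zv=z$, and hence a torus representing that cycle. Finally, the second homology of the complex maps onto that of the group.

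\begin{lemma}\label{lem:typeZ}
Suppose that $P$ is an irreducible LOG group of type $\fZ$, that $r\neq s$, and that $d$ has order at least $7$. Then $(n,l,r)=1$ and $n/\beta$ is even.
\end{lemma}

\begin{proof}
By (\ref{eq:E0}), $\Gamma=E_0/\langle h\rangle$ is the amalgam, along $\langle u^s\rangle$, of a cyclic group of order $r+s$ and the triangle group $\Delta=\langle u^s,v\rangle$ with parameters $2$, $(r+s)/(r,s)\geq3$, $n/\alpha\geq7$. As $\Delta$ is a cocompact Fuchsian group, $\Gamma$ is infinite, hyperbolic, and residually finite. So is the image $\bar K$ of $K$ in $\Gamma$.

The image of $\langle u^s,v,h\rangle$ in $C$ has index $j=(n,l,r,s)$, which equals $(n,l,r)$ in type $\fZ$. So $\bar K$ splits over finite groups, with $j$ vertex groups of finite index in conjugates of $\Delta$ and all other vertex groups finite. Hence $H_2(\bar K;\Q)\cong\Q^j$. If $j>1$ then the exact sequence
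\[ H_2(K;\Q)\to H_2(\bar K;\Q)\to(K\cap\langle h\rangle)\otimes\Q \]
shows that its first map is non-zero. So $P\to K\to\bar K$ is non-zero on rational second homology. But abelian subgroups of $\bar K$ are virtually cyclic, so every torus maps to zero. This contradiction gives $j=1$.

If $n/\beta$ is odd then Theorem \ref{thm:main}(d)(ii) holds, so $\rho=\alpha-1$. Let $T$ be a non-trivial finite quotient of $K$. Then $T*F_{\alpha-1}$, being a quotient of $P$, is normally generated by $\alpha-1$ elements. Their matrix of exponent sums in the free generators must be non-singular. By the theorem of Gerstenhaber and Rothaus \cite{GR}, a finite group embeds in the quotient defined by any such non-singular system. So $T$ is trivial, a contradiction.
\end{proof}

When $b\neq d$ we study the tori directly, by means of pictures (see \cite{DH}). Join a circle, representing $\langle u\rangle$, to a $K(C,1)$-complex by an edge $\varepsilon$, and attach a 2-cell along $abcd$. Let $X$ be the $n$-fold cover of this complex with $\pi_1X=P$. It is homotopy equivalent to the presentation complex of $P$, so
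\[ H_2(X)=\{\theta\in\Lambda\ |\ f\theta=0\}. \]
Let $\Sigma$ be a sphere or torus, and let $\Sigma\to X$ represent a non-zero class. After a homotopy, the preimages of the relator cells and of the midpoints of the lifts of $\varepsilon$ form a picture on $\Sigma$. This consists of discs, each meeting four ends of arcs, and arcs, and each complementary region is mapped to one of the two factors. We choose it to have as few discs as possible, and remove closed arcs that bound empty disc regions.

Replace each disc by a square with corners $a,b,c,d$, and with sign $\pm1$ given by its orientation. Number the sides $ab,bc,cd,da$ as $1,2,3,4$. Glue two sides whenever an arc joins them. In the resulting \emph{tiling}, each edge joins a \emph{$u$-vertex}, with corners $a,c$, to a \emph{$t$-vertex}, with corners $b,d$. The \emph{label} of a vertex is the cyclic word formed by its corners, with the signs of the squares as exponents. No side is glued to a side with the same number, since the two discs would cancel. So the labels are cyclically reduced words in $a,b,c,d$, and each edge has one of the following types.
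\begin{center}
\begin{tabular}{c|c|c|c|c}
type & sides & corners at $u$-end & corners at $t$-end & signs\\ \hline
B & $\{1,2\}$ & $a,c$ & $b,b$ & equal\\
D & $\{3,4\}$ & $a,c$ & $d,d$ & equal\\
S & $\{1,4\}$ or $\{2,3\}$ & $a,a$ or $c,c$ & $b,d$ & equal\\
O & $\{1,3\}$ or $\{2,4\}$ & $a,c$ & $b,d$ & opposite
\end{tabular}
\end{center}
The vertices correspond to boundary components of regions. Call a vertex \emph{regular} if its region is a disc; its label is then trivial in $\langle u\rangle$ or in $C$. If there are $A$ edges and $V$ regular vertices then there are $A/2$ squares. The other regions have non-positive Euler characteristic, so
\begin{equation}\label{eq:euler}
0\leq\chi(\Sigma)\leq V-A/2.
\end{equation}
The next lemma is proved by redistributing curvature, a method surveyed in \cite{BEW}.

\begin{lemma}\label{lem:tiling}
Suppose that $b\neq1$, $d\neq1$, $b\neq d$, that $bd$ has order greater than $30$, and that $(r+s)/(r,s)\geq6$. Then around every vertex of the tiling, edges of type O alternate with edges of types B and D.
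\end{lemma}

\begin{proof}
Each corner $a$ or $c$, and each edge of type S or O, involves one side from $\{1,2\}$ and one from $\{3,4\}$. So at each $u$-vertex there are equally many edges of types B and D. Call a $u$-vertex a \emph{commutator vertex} if its label is $(aca^{-1}c^{-1})^{\pm1}$. Its edges have types B, O, D, O in cyclic order. Since $(r+s)/(r,s)\geq6$, every other regular $u$-vertex has degree at least 6. We may interchange $(a,b)$ with $(c,d)$, which interchanges the types B and D.

\medskip
\noindent\textbf{Case 1: $b^2=1$.} Let edges of types B, D, S, O give charges $15,3,10,6$ to their $t$-ends and $0,12,5,9$ to their $u$-ends, respectively. A commutator vertex receives 30, and any $u$-vertex receives at least five times its degree. Consider a regular $t$-vertex. If its label is a power of $b$ it receives at least 30. If the label involves both $d$ and $d^{-1}$ then there are at least two edges of each of the types S and O, so it receives at least 32. Otherwise the label contains $j\geq1$ letters $d$, all of the same sign, and $(bd)^{2j}=1$. Then $j>15$, so the vertex receives more than 30. All charges are non-negative, and some vertex has a corner $d$. Hence $15A>30V$, contradicting (\ref{eq:euler}).

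\medskip
\noindent\textbf{Case 2: $b^2\neq1$ and $d^2\neq1$.} We may assume that
\begin{equation}\label{eq:generic}
d\text{ has order at least }7,\qquad b\neq d^j\ \text{ for }|j|\leq5.
\end{equation}
Indeed, if neither of $b,d$ is a $j$th power of the other with $|j|\leq5$, it suffices to note that their orders cannot both be at most 6. Otherwise, say $d=b^i$ with $2\leq|i|\leq5$. Then $b$ has order greater than 30, and (\ref{eq:generic}) follows because $0<|ij-1|\leq26$.

Let each edge of type D give 3 to its $u$-end. Let every other edge give 1 to its $u$-end and 2 to its $t$-end. Call a corner $d$ \emph{deep} if it lies between two edges of type D. For each deep corner, transfer 1 to its vertex from another vertex of the same square, as follows. Take it from a $u$-vertex of the square that is not a commutator vertex, if there is one. Otherwise take it from the vertex at the corner $b$; in this case sides 1 and 2 of the square both have type O.

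A commutator vertex ends with charge 6. Any other $u$-vertex pays at most 2 for each of its edges of type D, so it retains at least its degree. Consider a $t$-vertex with $m$ edges not of type D and $\delta$ deep corners. It pays only at corners $b$ lying between two edges of type O, so it pays at most $m/2$. It ends with at least $3m/2+\delta>0$. If it is regular, there are the following possibilities.
\begin{itemize}
\item $m\geq4$. The final charge is at least $6+\delta$.
\item $m=3$. The label is $b^{\pm3}$ or $b^{\pm2}d^j$, nothing is paid, and the final charge is $6+\delta$.
\item $m\leq2$. By (\ref{eq:generic}) the label is $b^{\pm1}d^j$ with $|j|\geq6$, or $d^j$ with $|j|\geq7$. The final charge is at least 7.
\end{itemize}
The total charge is $3A$, which is at most $6V$ by (\ref{eq:euler}). So all vertices are regular, with final charge exactly 6. Hence there are no deep corners and no transfers, and $m=3$ at every $t$-vertex. Its label is then $b^{\pm3}$, or $b^{\pm2}d^j$ with $1\leq|j|\leq2$. Such a vertex has more edges of type B than of type D unless $|j|=2$, when the numbers are equal. The totals are equal, and $(bd)^2\neq1$, so every $t$-vertex has label $(b^2d^{-2})^{\pm1}$. There are thus $A/4$ $t$-vertices and, as $V=A/2$, there are $A/4$ $u$-vertices. These must all have degree 4, so they are commutator vertices, and the result follows.
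\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LOG}]
By Lemma \ref{lem:suff} only the converse remains. Suppose that $P$ is a LOG group, that $n>30e\sigma$, and that (a), (b) fail. Then $b,d\neq1$. By Theorem \ref{thm:main} we have $e\sigma|n$, so $bd=x^{s-r}$ has order $N=n/(e\sigma)>30$. If $b=d$ then (c) holds by Lemma \ref{lem:typeZ}.

Suppose for contradiction that $b\neq d$. By Lemma \ref{lem:shape}, $n/e$ divides one of $r,s,r+s$. So $(r+s)/(r,s)\geq N$, and Lemma \ref{lem:tiling} applies. By Hopf's exact sequence $\pi_2(X)\to H_2(X)\to H_2(P)\to0$, the group $H_2(X)$ is generated by classes of spheres and tori. Let $\theta$ be a non-zero class of this kind.

In its tiling, the sides $1,2,3,4$ of each square have types B, O, D, O or types O, B, O, D. Index the relator cells of $X$ and the lifts of $\varepsilon$ by $C$, so that sides $1,2,3,4$ of the cell $g$ lie over the edges $gx^r$, $gyx^s$, $gy$, $g$. Then $\theta=\theta_1+\theta_2$, where $\theta_1,\theta_2\in\Lambda$ are the signed sums over the two kinds of square. The gluings $\{1,2\}$, $\{2,4\}$, $\{1,3\}$ give, respectively,
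\[ x^r\theta_1=yx^s\theta_2,\qquad yx^s\theta_1=-\theta_1,\qquad x^r\theta_2=-y\theta_2. \]
Since $b=yx^{s-r}$, it follows that
\begin{equation}\label{eq:theta}
\theta=(1+b)\theta_2,\qquad(1+yx^s)\theta_2=0,\qquad Q\theta_2=0.
\end{equation}

Now $H_2(X)=G\Lambda$, where $G=(t^n-1)/(f,t^n-1)$. Since $P$ does not have type $\fZ$, Corollary \ref{cor:sigma1}(b) gives $\sigma>1$. Let $p$ be a prime dividing $\sigma$. By Lemma \ref{lem:local}(b), $f$ has a zero $\zeta\in\mu_{n_p}$, and $G(\zeta)\neq0$. By (\ref{eq:theta}), $1+yx^s$ annihilates $G$, so it vanishes at $\zeta$. Hence $p=2$. If $e=2$ then $yx^s$ is an odd power of $t$, so $\zeta=-1$, whereas $f(-1)=r+s$. Thus $e=1$.

Now (\ref{eq:theta}) gives $(1-t)f\theta_2=0$ and $\theta_2(1)=0$, so $f\theta_2=0$. Therefore $H_2(X)=(1+b)H_2(X)$, and so $G\in(1+b)G\Lambda$. Evaluating at $\zeta$ shows that $1+b(\zeta)$ is a unit of $\Z[\zeta]$. But it lies in the prime ideal above 2, a contradiction.
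\end{proof}

When $|r-s|=1$ no restriction on $n$ is needed. The case $r=2$ of the last statement below is \cite[Corollary 5.2]{NW}.

\begin{corollary}\label{cor:sier}
Let $(n,l,q)=1$ and $|r-s|=1$. Then $P$ is a LOG group if and only if $e=2$, $P$ has type $\fZ$, and $(r+s)|n$. In particular, for $r\geq2$ the group $S(r,n)$ is a LOG group if and only if $(4r-2)|n$.
\end{corollary}

\begin{proof}
The conditions are necessary by Corollary \ref{cor:sigma1}(b). If they hold then $(n,l)=1$, $\beta$ is odd, and $n$ is even, so Theorem \ref{thm:LOG}(c) applies.
\end{proof}

\begin{corollary}\label{cor:connected}
Let $n>60$. Then $P(r,n,k,s,q)$ is a connected LOG group if and only if one of the following holds:
\begin{itemize}
\item[(a)] $r=s$, $(n,l)=1$, and either $r=1$ or $(n,qr)=1$;
\item[(b)] $|r-s|=2$, $n$ is even, $(n,q)=1$, and either $n$ divides $l$ or $l-q(r-s)$, or $P$ has type $\fZ$ and $(n,l)=\beta=1$.
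\end{itemize}
\end{corollary}

\begin{proof}
A LOG group is connected if and only if it abelianizes to $\Z$. Combine Corollary \ref{cor:Z} with Theorem \ref{thm:LOG}, noting that $((n,l),\beta)=(n,l,r)$.
\end{proof}

Some restriction on $n$ is necessary in the converse part of Theorem \ref{thm:LOG}. The group $P(6,3,2,3,1)$ satisfies none of (a), (b), (c). Setting $g=x_0x_1x_2$ and $z=x_0x_1^{-1}$, it has the presentation
\[ \pres{g,x_0,z}{x_0^{-1}gx_0=g^2,\ x_0^{-3}gx_0^3=g,\ g^{-1}zg=z}. \]
Introducing $x'=gx_0g^{-1}$ turns the first relation into $g=x_0^{-1}x'$ and the second into $x_0^{-3}x'x_0^3=x'$, so eliminating $g$ gives a Wirtinger presentation. We do not know the full list of such exceptions. By Theorem \ref{thm:LOG} and Corollary \ref{cor:sier}, every irreducible one has $|r-s|\geq2$ and $n\leq30e|r-s|$.

\begin{thebibliography}{99}

\bibitem{BS}
F.~Beukers and C.~J. Smyth.
\newblock Cyclotomic points on curves.
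\newblock In {\em Number theory for the millennium, I}, pages 67--85. A K Peters, 2002.

\bibitem{BEW}
W.~A. Bogley, M.~Edjvet, and G.~Williams.
\newblock Aspherical relative presentations all over again.
\newblock arXiv:1809.03460, 2018.

\bibitem{BW}
W.~A. Bogley and G.~Williams.
\newblock Coherence, subgroup separability, and metacyclic structures for a class of cyclically presented groups.
\newblock {\em J. Algebra}, 480:266--297, 2017.

\bibitem{CHK}
A.~Cavicchioli, F.~Hegenbarth, and A.~C. Kim.
\newblock A geometric study of Sieradski groups.
\newblock {\em Algebra Colloq.}, 5:203--217, 1998.

\bibitem{CB}
I.~Chinyere and B.~O. Bainson.
\newblock Perfect Prishchepov groups.
\newblock {\em J. Algebra}, 588:515--532, 2021.

\bibitem{Cremona}
J.~E. Cremona.
\newblock Unimodular integer circulants.
\newblock {\em Math. Comp.}, 77:1639--1652, 2008.

\bibitem{DH}
A.~J. Duncan and J.~Howie.
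\newblock The genus problem for one-relator products of locally indicable groups.
\newblock {\em Math. Z.}, 208:225--237, 1991.

\bibitem{GR}
M.~Gerstenhaber and O.~S. Rothaus.
\newblock The solution of sets of equations in groups.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 48:1531--1533, 1962.

\bibitem{GH}
N.~D. Gilbert and J.~Howie.
\newblock LOG groups and cyclically presented groups.
\newblock {\em J. Algebra}, 174:118--131, 1995.

\bibitem{Higman}
G.~Higman.
\newblock The units of group-rings.
\newblock {\em Proc. London Math. Soc. (2)}, 46:231--248, 1940.

\bibitem{Howie}
J.~Howie.
\newblock On the asphericity of ribbon disc complements.
\newblock {\em Trans. Amer. Math. Soc.}, 289:281--302, 1985.

\bibitem{JO}
D.~L. Johnson and R.~W.~K. Odoni.
\newblock Some results on symmetrically-presented groups.
\newblock {\em Proc. Edinburgh Math. Soc. (2)}, 37:227--237, 1994.

\bibitem{Kuzmin}
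Yu.~V. Kuz'min.
\newblock The groups of knotted compact surfaces, and central extensions.
\newblock {\em Sb. Math.}, 187:237--257, 1996.

\bibitem{McDermott}
K.~McDermott.
\newblock {\em Topological and dynamical properties of cyclically presented groups}.
\newblock PhD thesis, Oregon State University, 2017.

\bibitem{NW}
V.~Noferini and G.~Williams.
\newblock Cyclically presented groups as Labelled Oriented Graph groups.
\newblock {\em J. Algebra}, 605:179--198, 2022. arXiv:2109.11463.

\bibitem{Odoni}
R.~W.~K. Odoni.
\newblock Some Diophantine problems arising from the theory of cyclically-presented groups.
\newblock {\em Glasg. Math. J.}, 41:157--165, 1999.

\bibitem{Prishchepov}
M.~I. Prishchepov.
\newblock Aspherisity, atorisity and symmetrically presented groups.
\newblock {\em Comm. Algebra}, 23:5095--5117, 1995.

\bibitem{Simon}
J.~Simon.
\newblock Wirtinger approximations and the knot groups of $F^n$ in $S^{n+2}$.
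\newblock {\em Pacific J. Math.}, 90:177--190, 1980.

\bibitem{SC}
L.~Sorkatti and I.~Chinyere.
\newblock On the classification of perfect Prishchepov groups.
\newblock arXiv:2602.07346, 2026.

\end{thebibliography}
\end{document}
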